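\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theor]{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\sym}{\mathfrak S}
\newcommand{\PP}{\mathbb P}
\newcommand{\cExt}{\mathcal Ext}
\newcommand{\RHom}{R\mathcal Hom}

\begin{document}

\title{A decomposition theorem for the cohomology of tautological bundles on the Hilbert scheme of a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} {\small Let $X$ be a smooth complex projective surface and $E=\det\cO_X^{[m]}$. On the Hilbert scheme $X^{[m]}$, take any tensor product of tautological bundles, their duals, and tangent and cotangent bundles, and twist it by $E^{-s}$. If $s$ satisfies an explicit lower bound, independent of $m$, we show that every higher direct image of this bundle under the Hilbert--Chow morphism is Cohen--Macaulay and splits as a sum over partitions. This is a coherent counterpart of the G\"ottsche--Soergel decomposition. After a sufficiently ample twist from $X$, the cohomology of all the $X^{[m]}$ is freely generated by the groups of degree $k-1$ on $X^{[k]}$, and the dimension of each cohomology group is determined by Euler characteristics. For line bundles this refines the Verlinde series to a product formula for the individual groups. On the plane and on abelian surfaces it holds for all $m$ at once.}

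\section{Introduction}

Let $X$ be a smooth projective surface over $\mathbb C$ and $\pi:X^{[m]}\to S^mX$ the Hilbert--Chow morphism. A vector bundle $F$ on $X$ defines the tautological bundle $F^{[m]}$, with fibre $H^0(\xi,F|_\xi)$ at $\xi\in X^{[m]}$. For a line bundle $A$ on $X$, let $A^{(m)}$ be the descent of $A^{\boxtimes m}$ to $S^mX$. We put
$$D_A=\pi^*A^{(m)},\qquad E=\det\cO_X^{[m]}.$$
The bundle $E^{-2}$ is that of the exceptional divisor of $\pi$. If $H^1(\cO_X)=0$, every line bundle on $X^{[m]}$ has the form $D_A\otimes E^r$.

With a view to Le Potier's strange duality, Danila \cite{D} computed the cohomology of $L^{[m]}\otimes D_A$ for a line bundle $L$. Using Haiman's work \cite{H}, Scala \cite{S} treated $\Lambda^kL^{[m]}$ and $L^{[m]}\otimes L^{[m]}$, and Krug \cite{K} the extension groups between exterior powers. These bundles have no higher direct images under $\pi$. Among line bundles the results cover $|r|\le 1$. For other values of $r$, and for longer tensor products, there are general results on Euler characteristics \cite{EGL,GM}, and vanishing theorems when the bundle is positive. Here we compute the individual cohomology groups for a large class of bundles whose higher direct images do not vanish.

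By a \emph{factor} we mean one of the following sequences $\Phi=(\Phi_m)_{m\ge1}$ of bundles on the $X^{[m]}$, where $F$ is a vector bundle on $X$. To each we attach an integer $\kappa(\Phi)$:
$$\begin{array}{c|cccc}
\Phi_m&(F^{[m]})^\vee&F^{[m]}&T_{X^{[m]}}&\Omega_{X^{[m]}}\\ \hline
\kappa(\Phi)&0&1&2&2
\end{array}$$
Fix an integer $s$ and a finite, possibly empty, family $(\Phi^i)_{i\in I}$ of factors. For $J\subset I$ and $k\ge 1$ set
$$G_k^J=E^{-s}\otimes\bigotimes_{i\in J}\Phi^i_k,\qquad \cR_k^J=R^{k-1}\pi_*G_k^J .$$
The sheaf $\cR_k^J$ is the top direct image. It is supported on the small diagonal $X\subset S^kX$, and $\cR^J_1=G^J_1$.

Let $P_\ell(m,I)$ be the set of sequences $\alpha=((m_1,J_1),\dots,(m_\ell,J_\ell))$ with $m_j\ge1$, $\sum m_j=m$ and $I=J_1\sqcup\dots\sqcup J_\ell$. The $J_j$ may be empty. Let $\sigma_\alpha:\prod_j S^{m_j}X\to S^mX$ be the addition of cycles, and put
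$$\cS_\ell=\Big(\bigoplus_{\alpha\in P_\ell(m,I)}\sigma_{\alpha*}\big(\cR_{m_1}^{J_1}\boxtimes\dots\boxtimes\cR_{m_\ell}^{J_\ell}\big)\Big)^{\sym_\ell}.$$
Here $\sym_\ell$ permutes the $\ell$ terms, and the exchange of two adjacent terms of sizes $a$ and $b$ carries the sign
\begin{equation}\label{sign}
(-1)^{(a-1)(b-1)+sab}.
\end{equation}

Our main result is the following.

\begin{theor}\label{main}
Assume that
\begin{equation}\label{bound}
s\ \ge\ \sum_{i\in I}\kappa(\Phi^i)-1 .
\end{equation}
Then for all $1\le\ell\le m$:

i) the sheaf $R^{m-\ell}\pi_*G_m^I$ is zero or Cohen--Macaulay of pure dimension $2\ell$;

ii) there is a canonical isomorphism $R^{m-\ell}\pi_*G_m^I\simeq\cS_\ell$.
\end{theor}

The theorem applies to all negative powers of $E$, and to all tensor products of dual tautological bundles without any twist. As the isomorphism is canonical, it passes to Schur functors. Since $\det L^{[m]}=D_L\otimes E$, it thus covers every $S_\lambda(L^{[m]})$ with $1\ge\lambda_1\ge\dots\ge\lambda_m$.

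To pass to global cohomology, consider the following condition on a line bundle $A$:
\begin{equation}\label{V}
H^p(S^kX,\cR_k^J\otimes A^{(k)})=0\quad\text{for all } p>0,\ k\le m,\ J\subset I.
\end{equation}
By Serre's theorem it holds for all sufficiently high powers of an ample line bundle.

\begin{cor}\label{global}
Assume \eqref{bound} and \eqref{V}, and put $N_k^J=H^{k-1}(X^{[k]},G_k^J\otimes D_A)$. Then:

i) $H^q(X^{[m]},G_m^I\otimes D_A)=0$ for $q\ge m$;

ii) for $1\le\ell\le m$, with the signs \eqref{sign},
$$H^{m-\ell}(X^{[m]},G_m^I\otimes D_A)\simeq\Big(\bigoplus_{\alpha\in P_\ell(m,I)}N_{m_1}^{J_1}\otimes\dots\otimes N_{m_\ell}^{J_\ell}\Big)^{\sym_\ell};$$

iii) the dimension of each of these groups is a universal polynomial in the Euler characteristics $\chi(X^{[k]},G_k^J\otimes D_A)$, for $k\le m$ and $J\subset I$.
\end{cor}

On some surfaces a single $A$ works for all $m$. On $\PP^2$, give the factors $\cO(d)^{[m]}$, $(\cO(d)^{[m]})^\vee$, $T$, $\Omega$ the degrees $d$, $-d$, $0$, $-3$.

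\begin{prop}\label{effective}
Assume \eqref{bound}. Condition \eqref{V} holds for every $m$ in each of the following cases:

i) $X=\PP^2$, $A=\cO(a)$, the factors are of the four kinds just listed, and $a+\sum_{i\in J}\deg\Phi^i\ge-2$ for every $J\subset I$;

ii) $X$ is an abelian surface, $I=\emptyset$ and $A$ is ample.
\end{prop}

For line bundles the result takes the shape of G\"ottsche's formula.

\begin{cor}\label{line}
Let $I=\emptyset$, $s\ge-1$ and $\epsilon_k=(-1)^{k-1+sk}$.

i) If $A$ satisfies \eqref{V} and $n_k=\dim N_k^\emptyset$, then modulo $z^{m+1}$
$$\sum_{k,q\ge0}h^q(X^{[k]},D_A\otimes E^{-s})\,y^qz^k=\prod_{k\ge1}\big(1-\epsilon_k\,y^{k-1}z^k\big)^{-\epsilon_kn_k}.$$
The exponents are determined by the specialization $y=-1$, which is the Verlinde series.

ii) On every surface, the length of $R^{k-1}\pi_*E^{-s}$ at the generic point of the small diagonal of $S^kX$ is
$$w_k(s)=\frac1{k^3}\sum_{e|k}\mu(k/e)\,(-1)^{(s+1)(k-e)}\binom{s^2e-1}{e-1},$$
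where $\mu$ is the M\"obius function.

iii) If $X$ is abelian and $A$ is ample, the formula in i) holds to all orders, with $n_k=k^2w_k(s)\chi(A)$.
\end{cor}

For instance $w_k(2)=1,1,2,7,31,\dots$ On an abelian surface with $\chi=\chi(A)$, the bundle $D_A\otimes E^{-2}$ on $X^{[3]}$ therefore has
$$h^0=\binom{\chi+2}3,\qquad h^1=4\chi^2,\qquad h^2=18\chi .$$

Serre duality turns these results into statements about the positive bundles $(G^I_m)^\vee$ with a negative twist from $X$. We do not compute the cohomology of $D_A\otimes E^r$ for $A$ ample and $r\ge2$.

The model for Theorem \ref{main} is the decomposition of $R\pi_*\mathbb Q$ by G\"ottsche and Soergel \cite{GS}. At the level of $K$-theory, a product expansion is known from Okounkov's lemma on factorizable sheaves \cite[\S5.3]{O}; see also Mellit \cite{M}. It does not separate the cohomological degrees.

The proof develops the way $H^0$ and $H^1$ are computed in \cite[\S2.3]{D}, by restricting to a large open set and using cohomology with supports. We apply this to each $R^{m-\ell}\pi_*G^I_m$ on its own support. This sheaf is easy to describe over the cycles with exactly $\ell$ distinct points, and the difficulty is to show that it is determined by that restriction. We do so by an induction on depth, of the kind used for perverse coherent sheaves \cite{AB}. Semismallness of $\pi$ leaves the induction one degree short. The missing degree comes from the incidence variety and the trace morphism, the other two tools of \cite{D}. Haiman's theorems are not used.

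\section{Preliminaries}

Notation: $Y_\ell\subset S^mX$ is the closed set of cycles with at most $\ell$ distinct points. It has dimension $2\ell$ for $1\le \ell\le m$, and $Y_0=\emptyset$. We write $Z=Y_1\simeq X$ for the small diagonal.

We use the following classical facts. The scheme $X^{[m]}$ is smooth of dimension $2m$ \cite{F}. The fibre of $\pi$ over a cycle with $\ell$ distinct points has dimension $m-\ell$ \cite{Br}. Thus $R^q\pi_*$ vanishes on coherent sheaves for $q\ge m$, and $R^{m-\ell}\pi_*$ of a coherent sheaf is supported in $Y_\ell$. The variety $S^mX$ is Gorenstein and $\omega_{X^{[m]}}=\pi^*\omega_{S^mX}$. Finally, a nowhere vanishing $2$-form on an open set $U\subset X$ induces a symplectic form on $U^{[m]}$ \cite{Be}.

\subsection{Depth and cohomology with supports}

We say that a coherent sheaf is $\mathrm{CM}_e$ if it is zero or Cohen--Macaulay of pure dimension $e$. This property is local for the \'etale topology. It is preserved by finite direct images, finite direct sums and direct summands. The external product of a $\mathrm{CM}_e$ sheaf and a $\mathrm{CM}_{e'}$ sheaf is $\mathrm{CM}_{e+e'}$.

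\begin{lemma}[{\cite[\S\S1, 3]{G}}]\label{depth}
Let $\cF$ be a coherent sheaf on a variety, $Y$ a closed subset, and $u$ the inclusion of its complement.

i) If $\cF$ is $\mathrm{CM}_e$, then $\cH^p_Y(\cF)=0$ for $p<e-\dim Y$.

ii) If $\cH^0_Y(\cF)=\cH^1_Y(\cF)=0$, then $\cF=u_*u^*\cF$.
\end{lemma}

In particular, an isomorphism between two $\mathrm{CM}_e$ sheaves, defined outside a closed set of dimension at most $e-2$, extends uniquely to an isomorphism.

\subsection{Cycles with disjoint supports}

Let $\mathbf m=(m_1,\dots,m_\ell)$ be positive integers with sum $m$. Let $U_{\mathbf m}\subset\prod_jS^{m_j}X$ be the open set of tuples of cycles with pairwise disjoint supports. The addition map $\tau:U_{\mathbf m}\to S^mX$ is \'etale. Taking the union of subschemes identifies the part of $\prod_jX^{[m_j]}$ above $U_{\mathbf m}$ with $U_{\mathbf m}\times_{S^mX}X^{[m]}$.

On this fibre product, each factor $\Phi_m$ pulls back to $\bigoplus_j\mathrm{pr}_j^*\Phi_{m_j}$, and $E$ pulls back to $E\boxtimes\dots\boxtimes E$. Expanding the tensor product, we see that $G_m^I$ pulls back to
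$$\bigoplus_{I=J_1\sqcup\dots\sqcup J_\ell}G_{m_1}^{J_1}\boxtimes\dots\boxtimes G_{m_\ell}^{J_\ell}.$$
Flat base change and the K\"unneth formula then give, on $U_{\mathbf m}$,
\begin{equation}\label{kunneth}
\tau^*R^q\pi_*G_m^I=\bigoplus_{\substack{I=J_1\sqcup\dots\sqcup J_\ell\\ q=q_1+\dots+q_\ell}}R^{q_1}\pi_*G_{m_1}^{J_1}\boxtimes\dots\boxtimes R^{q_\ell}\pi_*G_{m_\ell}^{J_\ell}.
\end{equation}

\section{The incidence variety and the trace morphism}

The aim of this section is the next statement. It is the only place where \eqref{bound} is used.

\begin{prop}\label{top}
Assume \eqref{bound}, and let $m\ge2$ and $J\subset I$. Then:

i) $R^{m-1}\pi_*\big((G_m^J)^\vee\big)=0$;

ii) $\cH^p_Z(R\pi_*G_m^J)=0$ for $p\le m-1$.
\end{prop}

The set $\pi^{-1}(Z)$ has codimension $m-1$, so the vanishing in ii) for $p\le m-2$ holds for every vector bundle. The content is the case $p=m-1$.

We need two lemmas. The first also follows from the McKay correspondence (see \cite{H,K}). We prove it by the method of \cite[\S\S3--5]{D}.

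\begin{lemma}\label{Einv}
On $X^{[m]}$ we have $R^q\pi_*E^{-1}=0$ for $q>0$.
\end{lemma}

\begin{proof}
This is clear for $m=1$. We pass from $m$ to $m+1$. The incidence variety $X^{[m,m+1]}$ of pairs $\xi\subset\xi'$ is smooth and irreducible \cite{C}. It has morphisms
$$p:X^{[m,m+1]}\to X^{[m+1]},\qquad \phi:X^{[m,m+1]}\to X^{[m]}\times X .$$
We recall its description from \cite[\S\S3, 4]{D}; see also \cite{EGL}. The ideal $\mathcal I$ of the universal subscheme in $X^{[m]}\times X$ has a resolution $0\to\cB\to\cA\to\mathcal I\to0$ by vector bundles of ranks $a-1$ and $a$. The map $\phi$ identifies $X^{[m,m+1]}$ with $\PP(\mathcal I)$, which is the zero scheme in $\PP(\cA)$ of a regular section of $\cB^\vee(1)$. The fibre of $\cO(1)$ at $(\xi,\xi')$ is the kernel of $\cO_{\xi'}\to\cO_\xi$. Taking determinants gives
$$p^*E^{-1}=\phi^*(E^{-1}\boxtimes\cO_X)\otimes\cO(-1).$$

On $\PP(\cA)$, the Koszul resolution of $\cO_{\PP(\mathcal I)}(-1)$ has terms $\Lambda^j\cB\otimes\cO(-j-1)$ in degree $-j$, for $0\le j\le a-1$. Only the term $j=a-1$ has a nonzero derived direct image, namely $\det\cB\otimes\det\cA^\vee$ in degree $a-1$. This line bundle is trivial, because $\mathcal I$ is trivial outside codimension $2$. Hence $R\phi_*\cO(-1)=\cO$. If $\sigma:S^mX\times X\to S^{m+1}X$ is the addition, we obtain
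$$R\pi_*Rp_*p^*E^{-1}=\sigma_*(R\pi_*E^{-1}\boxtimes\cO_X).$$
As $\sigma$ is finite, this complex is concentrated in degree $0$ by induction.

The map $p$ is a generically finite surjection between smooth projective varieties. The Jacobian section of its relative canonical bundle $\omega_p$, followed by the trace, gives maps
$$\cO\to Rp_*\cO\to Rp_*\omega_p\to\cO,$$
whose composite is multiplication by $\deg p$. So $E^{-1}$ is a direct summand of $Rp_*p^*E^{-1}$, and the lemma follows.
\end{proof}

\begin{lemma}\label{gen}
Assume \eqref{bound}. Locally over $S^mX$, the bundle $(G_m^J)^\vee$ is a quotient of a finite direct sum of copies of $E^{-1}$.
\end{lemma}

\begin{proof}
Choose a line bundle $H$ on $X$ such that $\det H^{[m]}$ is very ample, as in Grothendieck's construction of the Hilbert scheme. Every finite subset of $X$ has an affine neighbourhood $U$ on which $H$, $\omega_X$ and all the bundles $F$ occurring in the factors are trivial. The open sets $S^mU$ cover $S^mX$, so we may work on $U^{[m]}=\pi^{-1}(S^mU)$.

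There $\cO^{[m]}$ is globally generated, by the functions on $U$. Hence so are $E$ and $(\cO^{[m]})^\vee\otimes E=\Lambda^{m-1}\cO^{[m]}$. The bundle $\Omega_{X^{[m]}}\otimes(\det H^{[m]})^2$ is a quotient of the restriction of some $\Omega_{\PP^N}(2)$, so $\Omega\otimes E^2$ is globally generated on $U^{[m]}$. The symplectic form gives $T\simeq\Omega$.

Thus $\Phi_m^\vee\otimes E^{\kappa(\Phi)}$ is globally generated on $U^{[m]}$ for each of our factors. We have
$$(G_m^J)^\vee\otimes E=E^{\,s+1-\sum_{i\in J}\kappa(\Phi^i)}\otimes\bigotimes_{i\in J}\big((\Phi^i_m)^\vee\otimes E^{\kappa(\Phi^i)}\big),$$
and the first exponent is nonnegative by \eqref{bound}. So this bundle is globally generated.
\end{proof}

\begin{proof}[Proof of Proposition \ref{top}]
The functor $R^{m-1}\pi_*$ is right exact on coherent sheaves, and $m-1>0$. So i) follows from the two lemmas.

Put $S=S^mX$ and
$$K=R\pi_*\big((G_m^J)^\vee\otimes\omega_{X^{[m]}}\big)=R\pi_*\big((G_m^J)^\vee\big)\otimes\omega_S .$$
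By i), $K$ has cohomology only in degrees $\le m-2$. Grothendieck duality gives $R\pi_*G_m^J=\RHom(K,\omega_S)$, and therefore
$$R\underline\Gamma_Z(R\pi_*G_m^J)=\RHom(K,R\underline\Gamma_Z\,\omega_S).$$
By Lemma \ref{depth}, $R\underline\Gamma_Z\,\omega_S$ has cohomology only in degrees $\ge2m-2$. So the right side has cohomology only in degrees $\ge(2m-2)-(m-2)=m$.
\end{proof}

\section{Direct images along a stratum}

In this section $s$ is arbitrary. We construct the isomorphism of Theorem \ref{main} outside $Y_{\ell-1}$.

\begin{prop}\label{generic}
Let $1\le\ell\le m$. Then:

i) the sheaf $\cS_\ell$ is $\mathrm{CM}_{2\ell}$;

ii) on $V=S^mX\setminus Y_{\ell-1}$ there is a canonical isomorphism $R^{m-\ell}\pi_*G_m^I\simeq\cS_\ell$.
\end{prop}

\begin{lemma}\label{RCM}
The sheaf $\cR_k^J$ is $\mathrm{CM}_2$. Its completed stalk at a point of the small diagonal depends only on $k$, $s$, the kinds of the factors and the ranks of the bundles $F$.
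\end{lemma}

\begin{proof}
Let $x\in X$. Choose a neighbourhood $U$ of $x$ on which the bundles $F$ are trivial, together with an \'etale map $(U,x)\to(\mathbb A^2,0)$. Near the cycle $kx$, the map $S^kU\to S^k\mathbb A^2$ is \'etale. The Hilbert scheme and the bundle $G_k^J$ are obtained there by base change from those of $\mathbb A^2$, formed with trivial bundles $F$. This proves the second assertion.

It follows that $\cR_k^J$ is either zero or supported on the whole small diagonal, with the same depth at all its closed points. A coherent sheaf is Cohen--Macaulay on a dense open subset of its support, so this depth is $2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{generic}]
The maps $\sigma_\alpha$ are finite, and the invariants of a finite group form a direct summand. So i) follows from the lemma.

For ii), let $\widetilde U$ be the disjoint union of the $U_{\mathbf m}$, over all $\mathbf m$ with $\ell$ terms. The addition $\tau:\widetilde U\to V$ is \'etale and $\sym_\ell$-invariant. Above a point of $Y_\ell\cap V$, its fibre is the set of orderings of the $\ell$ points of the support. Hence $\tau$ is an $\sym_\ell$-torsor over every closed subscheme of $V$ supported in $Y_\ell$. The sheaf $\cF=R^{m-\ell}\pi_*G_m^I|_V$ lives on such a subscheme, so
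$$\cF=(\tau_*\tau^*\cF)^{\sym_\ell}.$$

Apply \eqref{kunneth} with $q=m-\ell$. A nonzero term has $q_j\le m_j-1$ for all $j$, hence $q_j=m_j-1$ for all $j$. So $\tau^*\cF$ is the restriction to $\widetilde U$ of
$$\bigoplus_{\alpha\in P_\ell(m,I)}\cR_{m_1}^{J_1}\boxtimes\dots\boxtimes\cR_{m_\ell}^{J_\ell}.$$
A point in the support of one of these summands has the form $(m_1x_1,\dots,m_\ell x_\ell)$. If it lies above $V$, the $x_j$ are distinct and it belongs to $\widetilde U$. Therefore
$$\tau_*\tau^*\cF=\bigoplus_\alpha\sigma_{\alpha*}\big(\cR_{m_1}^{J_1}\boxtimes\dots\boxtimes\cR_{m_\ell}^{J_\ell}\big)\big|_V .$$

It remains to identify the action. Exchange two adjacent terms of sizes $a$ and $b$. The K\"unneth isomorphism contributes $(-1)^{(a-1)(b-1)}$, since the classes exchanged have degrees $a-1$ and $b-1$. The isomorphism $\det(\cO^{[a]}\oplus\cO^{[b]})\simeq\det\cO^{[a]}\otimes\det\cO^{[b]}$ contributes $(-1)^{ab}$ on $E$, hence $(-1)^{sab}$ on $E^{-s}$. The direct sum decompositions of the factors contribute no sign. The total is \eqref{sign}.
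\end{proof}

\section{Proof of Theorem \ref{main}}

By Proposition \ref{generic} i), it is enough to prove that the isomorphism of Proposition \ref{generic} ii) extends to $S^mX$. The extension is then unique, hence canonical.

We argue by induction on $m$, for all subsets of $I$ at once; they all satisfy \eqref{bound}. For $\ell=1$ there is nothing to extend, and this settles $m=1$. Let $m\ge2$ and write $R^q=R^q\pi_*G_m^I$. We have to treat the degrees $0\le q\le m-2$, and we do so in three steps.

\medskip
1) \emph{The isomorphism $R^q\simeq\cS_{m-q}$ extends to $S^mX\setminus Z$.}

Every point outside $Z$ lies in the image of some $U_{(a,b)}$ with $a,b<m$. On $U_{(a,b)}$, formula \eqref{kunneth} expresses the pull-back of $R^q$ as a sum of sheaves
$$R^{q'}\pi_*G_a^{J'}\boxtimes R^{q''}\pi_*G_b^{J''},\qquad q'+q''=q .$$
By induction on $m$, each of them is $\mathrm{CM}_e$ with $e=2(a-q')+2(b-q'')=2(m-q)$. So $R^q$ and $\cS_{m-q}$ are both $\mathrm{CM}_{2(m-q)}$ on $S^mX\setminus Z$. They are isomorphic outside $Y_{m-q-1}$, which has dimension $2(m-q)-2$. Lemma \ref{depth} gives the extension.

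\medskip
2) \emph{Let $q\le m-2$, and suppose that $R^j$ is $\mathrm{CM}_{2(m-j)}$ on $S^mX$ for all $j<q$. Then $\cH^0_Z(R^q)=\cH^1_Z(R^q)=0$.}

Consider the spectral sequence
$$E_2^{p,j}=\cH^p_Z(R^j)\ \Longrightarrow\ \cH^{p+j}_Z(R\pi_*G_m^I).$$
By Lemma \ref{depth} and the hypothesis,
\begin{equation}\label{rows}
E_2^{p,j}=0\qquad\text{for } j<q \text{ and } p<2(m-j-1).
\end{equation}
Let $p\in\{0,1\}$. No differential $d_r$ with $r\ge2$ arrives at the position $(p,q)$, since $p-r<0$. The differential $d_r$ leaving this position lands in row $j=q-r+1$ and column
$$p+r=p+q-j+1\le m-j .$$
Now $j\le q-1\le m-3$, so $m-j<2(m-j-1)$, and the target is zero by \eqref{rows}. Thus $E_2^{p,q}=E_\infty^{p,q}$. Since $p+q\le m-1$, this sheaf is zero by Proposition \ref{top} ii).

\medskip
3) \emph{The isomorphism extends across $Z$.}

We use a second induction, on $q$, starting from $q=0$. Suppose that $R^j\simeq\cS_{m-j}$ on $S^mX$ for all $j<q$. These sheaves are then $\mathrm{CM}_{2(m-j)}$, so step 2 applies. Let $u$ be the inclusion of $S^mX\setminus Z$. Then
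$$R^q=u_*u^*R^q\simeq u_*u^*\cS_{m-q}=\cS_{m-q}.$$
The first equality comes from step 2 and Lemma \ref{depth} ii), and the isomorphism from step 1. The last equality holds because $\cS_{m-q}$ is $\mathrm{CM}_{2(m-q)}$ and $2(m-q)-\dim Z\ge2$. This completes both inductions. \qed

\section{Global cohomology}

\begin{proof}[Proof of Corollary \ref{global}]
We have $\sigma_\alpha^*A^{(m)}=A^{(m_1)}\boxtimes\dots\boxtimes A^{(m_\ell)}$. By \eqref{V} and the K\"unneth formula, the sheaves $\cS_\ell\otimes A^{(m)}$ have no higher cohomology. Theorem \ref{main} and the Leray spectral sequence give i), as well as
$$H^{m-\ell}(X^{[m]},G_m^I\otimes D_A)=H^0(S^mX,\cS_\ell\otimes A^{(m)}).$$
The same formula for $(k,J)$ in place of $(m,I)$, with $\ell=1$, reads $N_k^J=H^0(\cR_k^J\otimes A^{(k)})$. The K\"unneth formula now gives ii).

The invariants in ii) are the sum, over the $\sym_\ell$-orbits in $P_\ell(m,I)$, of the invariants of one summand under its stabilizer \cite[Lemme 2.2]{D}. The stabilizer permutes only equal terms, and these have the form $(k,\emptyset)$. So each orbit contributes a tensor product of spaces $N_k^J$ with $J\neq\emptyset$ and of symmetric or exterior powers of the $N_k^\emptyset$. Its dimension is a universal polynomial in the numbers $\dim N_k^J$.

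In particular, $\chi(G_k^J\otimes D_A)$ equals $(-1)^{k-1}\dim N_k^J$ plus a universal polynomial in the $\dim N_{k'}^{J'}$ with $k'<k$. Solving this triangular system gives iii).
\end{proof}

For Proposition \ref{effective} we need to know more about the sheaves $\cR_k^J$. Put
$$\cW_k^J=\cExt^{2k-2}(\cR_k^J,\omega_{S^kX}),$$
so that $\cW_1^J=(G_1^J)^\vee\otimes\omega_X$. Let $\rho:X^k\to S^kX$ be the quotient map.

\begin{lemma}\label{quot}
Assume \eqref{bound}. Then $\cW_k^J$ is a quotient of a finite direct sum of sheaves $\rho_*(\cW_1^{J_1}\boxtimes\dots\boxtimes\cW_1^{J_k})$ with $J=J_1\sqcup\dots\sqcup J_k$. The surjection commutes with any group acting on $X$ and on the bundles $F$.
\end{lemma}

\begin{proof}
Let $k\ge2$ and $S=S^kX$. Grothendieck duality gives a spectral sequence
$$E_2^{p,-q}=\cExt^p(R^q\pi_*G_k^J,\omega_S)\ \Longrightarrow\ R^{p-q}\pi_*\big((G_k^J)^\vee\big)\otimes\omega_S .$$
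By Theorem \ref{main} i), the only nonzero terms are $C^q=E_2^{2q,-q}$, for $0\le q\le k-1$. So the abutment is the cohomology of the complex $(C^\bullet,d_2)$. By Proposition \ref{top} i), the map $C^{k-2}\to C^{k-1}=\cW_k^J$ is surjective.

By Theorem \ref{main} ii) with $\ell=2$, and duality for the finite maps $\sigma_\alpha$, the sheaf $C^{k-2}$ is a direct summand of
$$\bigoplus_{\alpha\in P_2(k,J)}\sigma_{\alpha*}(\cW_{m_1}^{J_1}\boxtimes\cW_{m_2}^{J_2}).$$
All these maps are canonical, and the lemma follows by induction on $k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{effective}]
Let $\Gamma$ be $\mathrm{SL}_3$ in case i), and the group of translations in case ii). Filter the sheaves $\cW_1^{J_1}\boxtimes\dots\boxtimes\cW_1^{J_k}$ by the powers of the ideal of the small diagonal of $X^k$. Lemma \ref{quot} induces a filtration on $\cW_k^J$, which is finite because $\cW_k^J$ is supported on the small diagonal. Its graded pieces are $\Gamma$-equivariant quotients of direct sums of the bundles
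$$S^j\big(\Omega_X^{\oplus(k-1)}\big)\otimes\omega_X^k\otimes(G_1^J)^\vee$$
on $X$.

These homogeneous bundles are completely reducible. Indeed, on $\PP^2$ the unipotent radical of the stabilizer of a point acts trivially on their fibres, and on an abelian surface the stabilizer is trivial. So the graded pieces are direct summands of sums of these bundles.

The functor $\cExt^{2k-2}(-,\omega_{S^kX})$ is an exact duality on $\mathrm{CM}_2$ sheaves. It sends a vector bundle $\mathcal V$ on the small diagonal to $\mathcal V^\vee\otimes\omega_X$. Hence $\cR_k^J\otimes A^{(k)}$ has a finite filtration whose graded pieces are direct summands of sums of bundles
\begin{equation}\label{pieces}
T_X^{\otimes j}\otimes G_1^J\otimes\omega_X^{1-k}\otimes A^k .
\end{equation}

In case ii) the graded pieces are sums of copies of $A^k$, which has no higher cohomology.

In case i), recall that $\Omega_X=T_X(-3)$ and $\det T_X=\cO(3)$. So \eqref{pieces} is a sum of bundles $S^bT_X(n)$ with
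$$n\ \ge\ (k-1)(a+3)+a+\sum_{i\in J}\deg\Phi^i\ \ge\ -2 .$$
For $b=0$ there is no higher cohomology. For $b\ge1$, the Euler sequence gives
$$0\to\cO(n+b-1)^{\oplus\binom{b+1}2}\to\cO(n+b)^{\oplus\binom{b+2}2}\to S^bT_X(n)\to0 .$$
Since $n+b-1\ge-2$, there is again no higher cohomology.
\end{proof}

\begin{proof}[Proof of Corollary \ref{line}]
For $a=b=k$ the sign \eqref{sign} is $\epsilon_k$. So in Corollary \ref{global} ii), $N_k^\emptyset$ occurs through its symmetric powers if $\epsilon_k=1$ and through its exterior powers if $\epsilon_k=-1$. Each copy adds $k$ to the number of points and $k-1$ to the degree. This is i).

Now let $X$ be abelian and $A$ ample. By Proposition \ref{effective}, i) holds to all orders. The formula of Ellingsrud, G\"ottsche and Lehn \cite{EGL}, in the form given in \cite[\S1]{GM}, reads
$$\sum_k\chi(X^{[k]},D_A\otimes E^{-s})\,(-v)^k=(1-t)^{\chi(A)},\qquad v=t(1-t)^{s^2-1}.$$
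By Lagrange inversion,
$$-\log(1-t)=\sum_{e\ge1}\binom{s^2e-1}{e-1}\frac{v^e}e .$$
At $y=-1$ and $z=-v$, the product in i) becomes $\prod_k(1+\epsilon_kv^k)^{-\epsilon_kn_k}$. Take logarithms and compare the coefficients of $v^e$, using $-\epsilon_k=(-1)^{(s+1)k}$. We get
$$\chi(A)\binom{s^2e-1}{e-1}=\sum_{k|e}(-1)^{(s+1)(e-k)}\,k\,n_k .$$
M\"obius inversion gives $n_k=k^2w_k(s)\chi(A)$, which is iii).

We saw above that $\cR_k^\emptyset\otimes A^{(k)}$ is a successive extension of copies of $A^k$. Each copy has $k^2\chi(A)$ independent sections and no higher cohomology, so there are $w_k(s)$ copies. This proves ii) for an abelian surface, and by Lemma \ref{RCM} for every surface.
\end{proof}

\begin{rem}
The bound \eqref{bound} cannot be lowered in general. Take $m=2$, with $a\ge0$ factors equal to $\cO^{[2]}=\cO\oplus E$, and $s=a-2$. Then $E^2$ is a direct summand of $G^I_2$. Its direct image is the ideal of the diagonal of $S^2X$, which is not Cohen--Macaulay.
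\end{rem}

\begin{rem}
Take $s=0$ and the single factor $L^{[m]}$. Locally over $S^kX$, both $\cO$ and $L^{[k]}$ are quotients of sums of copies of $E^{-1}$. So $\cR_k^J=0$ for $k\ge2$ by Lemma \ref{Einv}, and only $\ell=m$ survives in Theorem \ref{main}. For all $L$ and $A$ we recover the formula of Danila and Scala,
$$H^*(X^{[m]},L^{[m]}\otimes D_A)=H^*(X,L\otimes A)\otimes S^{m-1}H^*(X,A),$$
where the symmetric power is taken in the graded sense.
\end{rem}

\end{document}
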